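\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\op}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\BB}{\mathbb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title[Canonical pencils and holomorphic forms]{Holomorphic forms on
irregular manifolds with a canonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a complex projective manifold whose canonical image is a
curve. Cai and Viehweg described the canonical fibration when $X$ has
maximal Albanese dimension. We give a short proof of their theorem,
based on Cramer's rule, one integration along the fibres and Fujita's
semipositivity. If the Albanese map is not surjective, the proof
determines all holomorphic forms on $X$. We also derive their companion
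theorem on Albanese images of Kodaira dimension one.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout this note $X$ is a complex projective manifold of dimension
$n\geq 2$ whose canonical system is composite with a pencil. In other
words, $p_g(X)\geq 2$ and the canonical image is a curve. After blowing
up $X$, the Stein factorization of the canonical map gives a morphism
$f:X\to C$ onto a smooth curve, the \emph{canonical fibration}. We
denote its general fibre by $F$.

For surfaces of general type, G.~Xiao \cite{X} proved that such a pencil
forces $q(X)\leq 2$. In higher dimension, M.~Chen \cite{C} showed that
$g(C)\geq 2$ implies $p_g(F)=1$, unless $g(C)=p_g(F)=p_g(X)=2$.
J.-X.~Cai and E.~Viehweg \cite{CV} related $f$ to the Albanese map
$\op{alb}:X\to\op{Alb}(X)$. Write $\op{a}(X)$ for the dimension of
$\op{alb}(X)$. Their main result is the following, to which we add the
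formulas (\ref{hodge}).

\begin{thm}[Section \ref{max}]\label{thm1}
Suppose that $\op{a}(X)=n$.
\begin{enumerate}
\item[(i)] For $q(X)>n$ one has
\begin{gather*}
p_g(X)=g(C)\geq 2,\qquad q(X)=g(C)+n-1,\\
p_g(F)=1,\qquad \chi(\mc O_X)=\chi(\mc O_F)=0.
\end{gather*}
More precisely, for all $p$,
\begin{equation}\label{hodge}
h^0(\Omega^p_F)=\binom{n-1}{p},\qquad
h^0(\Omega^p_X)=\binom{n-1}{p}+g(C)\binom{n-1}{p-1}.
\end{equation}
\item[(ii)] For $q(X)=n$ the curve $C$ is rational.
\end{enumerate}
\end{thm}

The proof in \cite{CV}, the only one known to us, works on the Albanese
image. It starts from the description, due to Ueno and Koll\'ar, of the
canonical map of a subvariety of an Abelian variety, and transfers it to
$X$ by duality and the rationality of quotient singularities. It then
proves Chen's alternative using Fujita's and Clifford's theorems,
excludes the exceptional case, and applies the generic vanishing theorem
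on $F$ and on $X$. Part (ii) has a separate proof.

We work with forms on $X$ instead. By Cramer's rule, the coefficients of
a holomorphic form with respect to $n$ generically independent
holomorphic one-forms are functions on $C$. If $C$ is not rational, an
integration along the fibres leads to an explicit isomorphism
$\omega_C\simeq f_*\omega_X$, which shows that these coefficients are
the same as on the product of $C$ with an Abelian variety. Both parts of
the theorem follow by counting. Of the results just listed only Fujita's
theorem remains, and it is applied once.

The main result of \cite{CV} has a second half, in which the Albanese
map may have fibres of positive dimension. Let $u$ be the Ueno map of
$\op{alb}(X)$, recalled in Section \ref{kod}.

\begin{thm}[Section \ref{kod}]\label{thm2}
Suppose that $\kappa(\op{alb}(X))=1$ and
$q(X)>\min\{\op{a}(X)+1,\,n\}$. Then $f=u\circ\op{alb}$, and
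$$
p_g(F)=1,\qquad 2\leq g(C)\leq p_g(X)+1,\qquad
q(X)=g(C)+\op{a}(X)-1.
$$
\end{thm}

For $\op{a}(X)<n$ our proof is a shortened form of the arguments in
\cite{C} and \cite{CV}, and we claim no new idea there. Section
\ref{three} records the consequences for threefolds. The supplementary
assertion of \cite{CV} on threefolds with $q(X)\geq 5$ involves one
further case, where $\op{alb}(X)$ is a surface of general type. We do
not prove that case; Remark \ref{gap} explains why the argument given
for it in \cite{CV} is incomplete.

A \emph{fibration} is a surjective morphism with connected fibres, and
the Kodaira dimension of a singular variety is that of a smooth model.
We do not assume that $X$ is of general type. Since the canonical map
factors through $f$, we have the following property.
\begin{enumerate}
\item[($*$)] The quotient of two non-zero holomorphic $n$-forms on $X$
is the pullback of a rational function on $C$. Equivalently, the global
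sections of $f_*\omega_X$ generate a subsheaf of rank one.
\end{enumerate}

\section{The case $\op{a}(X)=\dim(X)$}\label{max}

We first recall the positivity theorem which we need.

\begin{thm}[Fujita \cite{Fu}]\label{fujita}
For a fibration $h:X\to B$ onto a smooth curve, the locally free sheaf
$h_*\omega_X\otimes\omega_B^{-1}$ is nef. In particular its locally free
quotients have non-negative degree.
\end{thm}

\noindent
By Riemann--Roch, each locally free quotient $\mc Q$ of $h_*\omega_X$
therefore satisfies
\begin{equation}\label{rr}
h^0(\mc Q)\geq\chi(\mc Q)\geq\op{rank}(\mc Q)\,(g(B)-1).
\end{equation}

Call holomorphic one-forms $\eta_1,\dots,\eta_m$ on a projective
$m$-fold $Z$ a \emph{frame} if $\eta_1\wedge\dots\wedge\eta_m$ is not
identically zero. For a set of indices $I$, let $\eta_I$ be the wedge
product of the $\eta_i$ with $i\in I$. The case $p_g(Z)=1$ of the next
lemma goes back to Ueno (see \cite{Mo}, Corollary 3.4, and \cite{CDJ},
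Proposition 6.1).

\begin{lem}\label{cramer}
Given a frame on $Z$, each holomorphic $p$-form has a unique expression
$\varphi=\sum_{|I|=p}c_I\eta_I$ with rational functions $c_I$. If
$p_g(Z)=1$, the $c_I$ are constant. If $Z=X$, they are pullbacks of
rational functions on $C$.
\end{lem}
\begin{proof}
The $\eta_I$ are a basis of the rational $p$-forms over $\BB C(Z)$. If
$I'$ is the complement of $I$, then
$$
\varphi\wedge\eta_{I'}=\pm\, c_I\,\eta_1\wedge\dots\wedge\eta_m.
$$
So $c_I$ is a quotient of holomorphic forms of top degree.
\end{proof}

The splitting in the next proof is a special case of Fujita's first
decomposition theorem \cite{Fu}. We construct it directly.

\begin{prop}\label{iso}
Suppose that $g(C)\geq 1$, and that $\psi$ is a holomorphic $(n-1)$-form
on $X$ with $\psi|_F\neq 0$. Then
$$
j:\omega_C\longrightarrow f_*\omega_X,\qquad
\beta\longmapsto f^*\beta\wedge\psi,
$$
is an isomorphism. In particular $p_g(F)=1$ and $g(C)=p_g(X)\geq 2$.
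\end{prop}
\begin{proof}
Since $f$ is proper, smooth forms on $X$ have direct images, as currents
on $C$. This operation commutes with $d$ and lowers the type by
$(n-1,n-1)$. Over the regular values of $f$ it is integration along the
fibres.

Let $s$ be a holomorphic $n$-form on $f^{-1}(U)$, for $U\subset C$ open.
As $X$ is projective, $\psi$ is closed, and so is $s\wedge\bar\psi$.
Hence
$$
\tau(s)=f_*(s\wedge\bar\psi)
$$
is a closed current of type $(1,0)$, that is, a holomorphic one-form on
$U$. This defines an $\mc O_C$-linear map
$\tau:f_*\omega_X\to\omega_C$. Likewise $f_*(\psi\wedge\bar\psi)$ is a
closed current of degree zero, hence equal to the constant
$c=\int_F\psi\wedge\bar\psi\neq 0$. Thus $\tau\circ j=c\cdot\op{id}$,
and
$$
f_*\omega_X=j(\omega_C)\oplus\mc Q,\qquad \mc Q=\op{Ker}(\tau).
$$
The first summand has a non-zero global section, so $h^0(\mc Q)=0$ by
($*$). It follows that $g(C)=p_g(X)\geq 2$, and now (\ref{rr}) gives
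$\mc Q=0$. Finally, $p_g(F)$ is the rank of $f_*\omega_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\op{a}(X)=n$, the holomorphic one-forms span the cotangent space
at a general point of $X$. So each non-zero one belongs to a frame.

\smallskip
\emph{Step 1. If $q(X)>n$, then $g(C)\geq 1$.}

Take a frame $\eta_1,\dots,\eta_n$ and a holomorphic one-form $\eta$
outside its $\BB C$-linear span. By Lemma \ref{cramer},
$\eta=\sum (f^*c_i)\,\eta_i$ with $c_i\in\BB C(C)$. For general $t\in C$
the holomorphic form $\eta-\sum c_i(t)\,\eta_i$ is non-zero and vanishes
along $F=f^{-1}(t)$. So the image $A_F$ of $\op{Alb}(F)$ is a proper
Abelian subvariety of $\op{Alb}(X)$. The non-constant morphism
$X\to\op{Alb}(X)/A_F$ contracts $F$, and by the rigidity lemma it
factors through $f$. Hence $C$ is not rational.

\smallskip
\emph{Step 2. If $g(C)\geq 1$, then all conclusions of} (i) \emph{hold.}

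Choose a non-zero $\alpha\in H^0(\omega_C)$ and a frame
$\eta_1,\dots,\eta_{n-1},f^*\alpha$. The $\eta_i$ restrict to a frame on
$F$, so Proposition \ref{iso} applies to
$\psi=\eta_1\wedge\dots\wedge\eta_{n-1}$. It gives $p_g(X)=g(C)\geq 2$
and $p_g(F)=1$. By Lemma \ref{cramer}, the forms $\eta_I|_F$ with
$|I|=p$ are then a basis of $H^0(\Omega^p_F)$. This is the first formula
in (\ref{hodge}).

By the same lemma, a holomorphic $p$-form on $X$ is uniquely of the
shape
$$
\varphi=\sum_{|I|=p}(f^*c_I)\,\eta_I+
\sum_{|J|=p-1}f^*\beta_J\wedge\eta_J,
$$
where $I,J\subset\{1,\dots,n-1\}$, the $c_I$ are rational functions on
$C$, and the $\beta_J$ are rational one-forms on $C$. Let $I'$ and $J'$
be the complements in $\{1,\dots,n-1\}$, and let $\beta$ be a local
generator of $\omega_C$ near any point of $C$. Then
$$
f^*\beta\wedge\varphi\wedge\eta_{I'}=\pm\, j(c_I\beta)
\qquad\text{and}\qquad
\varphi\wedge\eta_{J'}=\pm\, j(\beta_J).
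$$
The left hand sides are holomorphic and $j$ is an isomorphism of
sheaves, so $c_I$ and $\beta_J$ have no poles. Thus $c_I\in\BB C$ and
$\beta_J\in H^0(\omega_C)$. Conversely, all such coefficients give
holomorphic forms. This is the second formula in (\ref{hodge}).

For $p=1$ it reads $q(X)=g(C)+n-1$. By Hodge symmetry, $\chi(\mc O_F)$
and $\chi(\mc O_X)$ are the alternating sums of the numbers in
(\ref{hodge}), and both sums vanish because $n\geq 2$.

\smallskip
The two steps prove (i). Step 2 also shows that $g(C)\geq 1$ implies
$q(X)\geq n+1$, which is (ii).
\end{proof}

\section{Albanese images of Kodaira dimension one}\label{kod}

Put $A=\op{Alb}(X)$ and $Y=\op{alb}(X)$, and let $A_0$ be the identity
component of the group of translations of $A$ preserving $Y$. The
\emph{Ueno map} is the projection
$$
u:Y\longrightarrow Y/A_0\subset A/A_0.
$$
By Ueno's theorem (\cite{Ue}, Theorem 10.9), the variety $Y/A_0$ is of
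general type and has dimension $\kappa(Y)$.

The following statement is known from \cite{CV}, Corollary 2.2, and
\cite{C}, Theorem 1. We include a proof.

\begin{prop}\label{genus3}
Any fibration $h:X\to B$ onto a smooth curve of genus $b\geq 3$ is the
canonical fibration. If there is one, then $p_g(F)=1$ and
$p_g(X)\geq b-1$.
\end{prop}
\begin{proof}
Let $r\geq 1$ be the rank of $\mc E=h_*\omega_X$. For each $y\in B$,
(\ref{rr}) gives
$$
h^0(\mc E(-y))\geq\chi(\mc E)-r\geq r(b-2)>0.
$$
So each fibre of $h$ lies in an effective canonical divisor. By ($*$),
all these divisors have the same components dominating $C$, and there
are finitely many of those. Hence $f$ contracts the general fibre of
$h$. Both maps have connected fibres, so they coincide.

By (\ref{rr}) we have $p_g(X)\geq r(b-1)$, and it remains to show that
$r=1$. Let $\mc L\subset\mc E$ be the line subbundle containing all
global sections. If $r\geq 2$, then
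$$
h^0(\mc L)\geq 2b-2>h^0(\omega_B),
$$
so $H^1(\mc L)=0$ by Serre duality. As $H^0(\mc L)=H^0(\mc E)$, we get
$H^0(\mc E/\mc L)=0$, contrary to (\ref{rr}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $B=Y/A_0$ is a curve of geometric genus at least two, and
$\dim(A_0)=\op{a}(X)-1$. We normalize all Albanese maps using one base
point of $X$ and its images.

Consider any fibration $X\to D$ onto a smooth curve of genus at least
two. The induced surjection $A\to\op{Jac}(D)$ sends $Y$ onto $D$, which
contains no translate of a non-zero Abelian subvariety. So this
surjection factors through $A/A_0$, and $X\to D$ factors through
$h=u\circ\op{alb}$.

Apply this to the Stein factorization $X\to D\to B$ of $h$. We obtain
homomorphisms
$$
A/A_0\longrightarrow\op{Jac}(D)\longrightarrow A/A_0.
$$
The first is surjective. The composite is the identity on $B$, hence on
the group $A/A_0$ generated by $B$. So both are isomorphisms and $D=B$.
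Thus $h$ is a fibration onto a smooth curve of genus
$$
g(B)=\dim(A/A_0)=q(X)-\op{a}(X)+1.
$$

If $\op{a}(X)<n$, the assumption on $q(X)$ says that $g(B)\geq 3$, and
Proposition \ref{genus3} gives all the assertions. If $\op{a}(X)=n$, it
says that $q(X)>n$, and Theorem \ref{thm1} gives $p_g(F)=1$ and
$p_g(X)=g(C)\geq 2$. Taking $D=C$ above, we see that $f$ factors through
$h$. Since $f$ has connected fibres, $f=h$.
\end{proof}

\section{Threefolds}\label{three}

The two theorems contain parts b), c) and d) of \cite{CV}, Theorem 0.3.

\begin{cor}\label{cor}
Let $n=3$. Suppose that $q(X)\geq 4$ and $\op{alb}(X)$ is not a surface
of general type, or that $q(X)\geq 3$ and $\op{a}(X)=1$. Then
$g(C)\geq 2$, and so $f$ factors through the Albanese map.
\end{cor}
\begin{proof}
For $\op{a}(X)=3$ use Theorem \ref{thm1}. Otherwise
$q(X)>\op{a}(X)+1$. Then $\op{alb}(X)$ is not a translate of an Abelian
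subvariety, so its Kodaira dimension is positive by Ueno's theorem. The
assumptions leave only $\kappa(\op{alb}(X))=1$, and Theorem \ref{thm2}
applies.
\end{proof}

\begin{rk}\label{gap}
Part a) of \cite{CV}, Theorem 0.3, also covers threefolds of general
type with $q(X)\geq 5$ whose Albanese image is a surface of general
type. It asserts that $f$ factors through the Stein factorization
$h:X\to S$ of the Albanese map. We neither prove nor disprove this.

In the version of March 2003, the last step of the proof deduces
$\chi(\mc O_S)=0$ from the injectivity of
$H^0(h_*\omega_X)\otimes\mc O_S\to h_*\omega_X$ and the vanishing of the
higher cohomology of $h_*\omega_X$. It takes $H^2(S,\mc P)$ to be zero
for general $\mc P\in\op{Pic}^0(S)$. By \cite{GL}, however, this space
has dimension $\chi(\mc O_S)$.

The implication itself fails for the threefolds with $q(X)=4$ in
\cite{CV}, Example 3.1. There $S$ is a product of two curves of genus
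two, and $h_*\omega_X$ is a direct sum of copies of
$\omega_S\otimes(\mc P_1\boxtimes\mc P_2)$, with $\mc P_1$ and $\mc P_2$
of order two. By the K\"unneth formula this invertible sheaf has $h^0=1$
and no higher cohomology. So both hypotheses hold, while
$\chi(\mc O_S)=1$. Theorems \ref{thm1} and \ref{thm2} do not depend on
that step.
\end{rk}

\end{document}
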